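\documentclass[10pt,a4paper,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{tikz-cd}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\MU}{\mathrm{MU}}
\newcommand{\mU}{\mathrm{mU}}
\newcommand{\MUP}{\mathrm{MUP}}
\newcommand{\mUP}{\mathrm{mUP}}
\newcommand{\MRep}{\mathrm{MRep}}
\newcommand{\MGr}{\mathrm{MGr}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\BU}{\mathrm{BU}}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\RO}{\mathrm{RO}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\cU}{\mathcal{U}}
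\newcommand{\eps}{\epsilon}
\newcommand{\sm}{\wedge}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title{The Homology of Complex Equivariant Bordism via Line Bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Groenjes described the homology of the periodic bordism spectra $\MUP_A$ and $\mUP_A$, for any oriented theory and any abelian compact Lie group $A$, as localized symmetric algebras.
We give a short proof of his theorems.
It uses Thom classes only for line bundles, and it assumes no knowledge of the homology of Grassmannians or of projective space.
\end{abstract}

\maketitle

\section{Introduction}

Much of the theory of complex orientations rests on the fact that the homology of $\MU$ is a polynomial ring.
For an abelian compact Lie group $A$, the role of $\MU$ is taken by the spectrum $\MU_A$ of tom Dieck \cite{D70}, whose coefficients carry the universal equivariant formal group law by a theorem of Hausmann \cite{H22}.
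Its homology was studied by Cole, Greenlees, and Kriz \cite{CGK02}.
Groenjes \cite{G26} corrected their answer by showing that one class has to be inverted for each character of $A$.
He also treated the geometric bordism spectrum $\mU_A$.

This article gives a simpler proof of Groenjes's calculation, in its full generality.

\subsection{Orientations of $A$-Spectra}
Fix a complete unitary $A$-universe $\cU$.
We write $A^*$ for the group of characters, regarded as one-dimensional representations, and $\eps$ for the trivial character.
Throughout, $E$ is a homotopy commutative genuine $A$-ring spectrum with an \emph{orientation} in the sense of Cole \cite{C96}.
This is a class $x(\eps)\in E^2_A(\CP(\cU),\CP(\eps))$ whose restriction to each sphere $\CP(\alpha\oplus\eps)\cong S^{\alpha^{-1}}$, $\alpha\in A^*$, is an $\RO(A)$-graded unit, equal to $\Sigma^21$ when $\alpha=\eps$.
All homology is reduced.

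\subsection{Calculation of Homology}
Let $\gamma$ denote the tautological bundle over a Grassmannian.
Over the space $\Gr(\cU)$ of all finite-dimensional planes, $\gamma$ and $-\gamma$ have Thom spectra $\MRep_A$ and $\MGr_A$.
The summands lying over $\CP(\cU)$ are called $\M(1)_A$ and $\M(-1)_A$.
There are ring maps to the periodic bordism spectra,
\[
\MRep_A\to\MUP_A,\qquad \MGr_A\to\mUP_A\to\MUP_A;
\]
we recall the models in Definition~\ref{def:spectra}.
Put $R_E=E_*^A(\CP(\cU)_+)$ and $R_E^\pm=E_*^A(\M(\pm1)_A)$, and let $\Th^\pm\colon R_E\to R_E^\pm$ be the Thom isomorphisms, of degree $\pm2$.
The fixed point $\CP(\alpha)$ has a homology class $\vartheta_\alpha\in R_E$, and we set $u_\alpha^\pm=\Th^\pm(\vartheta_\alpha)$.
Symmetric algebras are formed over $E_*^A$.
The following are Theorems 1.1 and 1.2 of \cite{G26}, there called Theorems A and B.

\begin{theorem}\label{thm:A}
The map $\M(1)_A\to\MUP_A$ induces an isomorphism of $E_*^A$-algebras
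\[
\Sym(R_E^+)[(u_\alpha^+)^{-1}\mid\alpha\in A^*]\cong E_*^A(\MUP_A).
\]
\end{theorem}

\begin{theorem}\label{thm:B}
The maps $\M(-1)_A\to\mUP_A\to\MUP_A$ induce isomorphisms of $E_*^A$-algebras
\begin{align*}
\Sym(R_E^-)[(u_\eps^-)^{-1}]&\cong E_*^A(\mUP_A),\\
\Sym(R_E^-)[(u_\alpha^-)^{-1}\mid\alpha\in A^*]&\cong E_*^A(\MUP_A).
\end{align*}
\end{theorem}

\subsection{Coordinatized Statements}
Choose a flag $0=V_0\subset V_1\subset\cdots$ of subrepresentations with union $\cU$ and one-dimensional steps $\alpha_{k+1}=V_{k+1}-V_k$.
Let $y(V_k)\in E_A^{2k}(\CP(\cU)_+)$ be the product of the Euler classes of the line bundles $\Hom(\alpha_j,\gamma)$ for $1\le j\le k$.
Cole \cite{C96} showed that $R_E$ has a basis $\beta_0,\beta_1,\dots$ dual to the classes $y(V_k)$; this will also come out of our argument.
With $b_k^\pm=\Th^\pm(\beta_k)$, we recover \cite[Cors.~1.3 and 1.4]{G26}.

\begin{corollary}\label{cor:coordinates}
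For either sign, there is an isomorphism of $E_*^A$-algebras
\[
E_*^A(\MU_A)\cong E_*^A[\,b_k^\pm/b_0^\pm\mid k\ge1\,]\,[\,(u_\alpha^\pm/b_0^\pm)^{-1}\mid\alpha\in A^*\,].
\]
If $V_1=\eps$, then also $E_*^A(\mU_A)\cong E_*^A[\,b_k^-/b_0^-\mid k\ge1\,]$.
\end{corollary}

\subsection{Method and Earlier Work}
The proof in \cite{G26} starts from Cole's theorem and from the Schubert cell calculation of the (co)homology of all Grassmannians in \cite{CGK02}.
From these it obtains Thom classes in every rank, and so the homology of $\MRep_A$ and $\MGr_A$.
It then establishes three colimit formulae on homotopy groups, lifts them to spectra, and identifies their transition maps in homology.
We replace all of this by two observations.

First, twist $\pm\gamma$ by $\Hom(W,\gamma)$ and consider all representations $W$ at once.
Adding a character to $W$ cones off a single class, and every class supported on nonzero planes dies for large $W$.
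A diagram chase then shows that the homology rings are polynomial.
Since the twist is never removed, no Thom class of higher rank is needed.
Second, the homology groups of the finite Thom spaces $\Gr(V)^\gamma$ form a single graded ring.
The homology of each of $\MRep_A$, $\MGr_A$, $\mUP_A$, and $\MUP_A$ is, directly from its definition, a ring of fractions of this ring.

Both steps have precedents.
Our cofiber sequence is a twisted form of the sequence $\BU(n-1)_+\to\BU(n)_+\to\MU(n)$ behind the inductive calculation of $H^*(\BU(n))$ in \cite[\S14]{MS74}.
A real version for $-\gamma$ appears in \cite[\S3]{GMTW09}, and Schwede \cite{S24} uses Gysin sequences to produce regular sequences in equivariant bordism.
The classes $\sigma_V$ and $\tau_V$ of Section~\ref{sec:fractions} are homological versions of the Thom classes and inverse Thom classes of \cite[\S6.1]{S18} and \cite{G26}, and the idea of obtaining periodic bordism by inverting them comes from those sources.
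For finite $A$, Strickland \cite[Prop.~23.3]{S11} proved the analogue of Theorem~\ref{thm:A} for the base space.
Our contribution is the simultaneous induction over all twists, together with the use of one graded ring for all the localizations.

\subsection*{Outline of Document}
Section~\ref{sec:orientations} fixes the models and proves the Thom isomorphism for line bundles.
Section~\ref{sec:tower} computes the homology of $\MRep_A$ and $\MGr_A$.
Section~\ref{sec:fractions} deduces the results stated above.

\section{Orientations and Bordism Spectra}\label{sec:orientations}

We take three general facts as known.
The spectrum associated with a prespectrum $X$ is the homotopy colimit of the spectra $\Sigma^{-V}\Sigma^\infty X(V)$ \cite[Ch.~I]{LMS86}.
Compact smooth $A$-manifolds are finite $A$-CW complexes \cite{I83}.
Finally, $\CP(\cU)$ classifies equivariant line bundles \cite[\S1.1]{S18}.

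From now on representations other than $\cU$ are finite-dimensional, and $|V|$ is the complex dimension.

\begin{remark}\label{rem:connected}
The equivariant unitary automorphisms of a representation form a product of unitary groups, which is connected.
So if a based $A$-space depends continuously and functorially on a representation, all equivariant isometries $V\cong V'$ induce the same map on its homology.
We therefore identify isomorphic representations, and we reorder direct summands without comment.
\end{remark}

\subsection{Thom Classes of Line Bundles}
Any line in $\eps\oplus\cU$ other than $\eps$ is the graph of a linear map from a line in $\cU$ to $\eps$.
Thus $\CP(\eps\oplus\cU)$, based at $\CP(\eps)$, is the Thom space of $\Hom(\gamma,\eps)$ over $\CP(\cU)$.
The inner product identifies this bundle with $\gamma$ as a real $A$-vector bundle.
The orientation is therefore a class
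\[
t\in E^2_A(\CP(\cU)^\gamma)
\]
whose restriction $\chi(\alpha)\in E^2_A(S^\alpha)$ to the fiber over each $\CP(\alpha)$ is a unit.
We use no other property of it.
Pulling back $t$ gives a class $t(\lambda)\in E_A^2(X^\lambda)$ for each line bundle $\lambda$ over $X$.
The Euler class of $\lambda$ is the restriction of $t(\lambda)$ to the zero section.

\begin{lemma}\label{lem:thom}
Let $\lambda$ be a line bundle and $\xi$ a vector bundle over a finite $A$-CW complex $X$.
The cap product
\[
t(\lambda)\cap-\colon E^A_{*+2}(X^{\xi\oplus\lambda})\to E^A_*(X^\xi)
\]
is an isomorphism.
\end{lemma}
\begin{proof}
The map is natural, so Mayer--Vietoris sequences and induction over the cells reduce us to an orbit $X=A/B$.
Every character of $B$ extends to $A$, so $\lambda\cong X\times\alpha$ for some $\alpha\in A^*$.
The map is then the product $E^A_{*+2}(S^\alpha\sm X^\xi)\to E^A_*(X^\xi)$ with the unit $\chi(\alpha)$.
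\end{proof}

Define $[\alpha]\in E_2^A(S^\alpha)$ by $\chi(\alpha)\cap[\alpha]=1$.
Every representation $V$ is a sum of characters, and the cross product of their classes is the \emph{fundamental class} $[V]\in E^A_{2|V|}(S^V)$.
By Remark~\ref{rem:connected} it does not depend on the decomposition.
We have $[V\oplus V']=[V]\times[V']$, and for every $Y$ the map
\[
[V]\times-\colon E_*^A(Y)\to E^A_{*+2|V|}(S^V\sm Y)
\]
is an isomorphism.

\subsection{Bordism Spectra}
We use the same models as \cite{G26}.

\begin{definition}\label{def:spectra}
The prespectrum $\MUP_A$ has spaces $\Gr(V\oplus V)^\gamma$.
Its multiplication $\mu$ is the direct sum of planes.
Its structure map from level $V$ to level $Z\oplus V$ replaces a plane $U$ by $Z\oplus U$, with $Z$ placed in the first copy of $Z\oplus V$.
The conditions
\[
U\supseteq V\oplus0,\qquad U\subseteq V\oplus0,\qquad U\subseteq V\oplus V^A
\]
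define the subrings $\MRep_A$, $\MGr_A$, and $\mUP_A$, respectively.
All four rings are graded by the \emph{rank} $|U|-|V|$.
The rank $0$ summands of $\MUP_A$ and $\mUP_A$ are $\MU_A$ and $\mU_A$.
The rank $1$ summand of $\MRep_A$ is $\M(1)_A$, and the rank $-1$ summand of $\MGr_A$ is $\M(-1)_A$.
\end{definition}

For each prespectrum $X$ in this article, the fundamental classes give an identification
\begin{equation}\label{eq:colim}
E_k^A(X)=\colim_V E^A_{k+2|V|}(X(V)).
\end{equation}
The transition from $V$ to $Z\oplus V$ applies the structure map to $[Z]\times x$, and the product of $x$ and $x'$ is represented by $\mu_*(x\times x')$.
By Remark~\ref{rem:connected}, the colimit may be indexed by the directed set of isomorphism classes of representations.
Direct sum is associative and commutative up to isometry, so the same remark shows that all our homology rings are associative and graded commutative.

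\section{A Tower of Thom Spectra}\label{sec:tower}

We compute the homology of $\MRep_A$ and $\MGr_A$ together.
Fix a sign $\pm$ for this section.
Over $\Gr_n(V)$, let $V+\gamma$ denote the bundle $V\oplus\gamma$, and let $V-\gamma$ denote the orthogonal complement $\gamma^\perp$.

\subsection{Twisting by a Representation}

\begin{construction}
For a representation $W$ and $n\geq 0$, consider the Thom spaces
\[
T_n^W(V)=\Gr_n(V)^{(V\pm\gamma)\oplus\Hom(W,\gamma)}.
\]
The inclusions $\Gr_n(V)\subseteq\Gr_n(Z\oplus V)$ make them into a prespectrum $T_n^W$.
Direct sum gives products $\mu\colon T_m^W(V)\sm T_n^W(V')\to T^W_{m+n}(V\oplus V')$.
We obtain an $E_*^A$-algebra
\[
H^W=\bigoplus_{n\ge0}H_n^W,\qquad H_n^W=E_*^A(T_n^W),\qquad H_0^W=E_*^A.
\]
The zero sections of the bundles $\Hom(W',\gamma)$ induce algebra maps $z\colon H^W\to H^{W\oplus W'}$.
Since $\Gr_1(\alpha)$ is a point, $T_1^W(\alpha)$ is a representation sphere.
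Its fundamental class represents an element $u_\alpha^W\in H_1^W$ of degree $2|W|\pm2$.
\end{construction}

For $W=0$, the substitutions $U=V\oplus L$ and $U=L^\perp$, where $L\in\Gr_n(V)$, identify $\bigvee_nT_n^0$ with $\MRep_A$ and $\MGr_A$, respectively.
In particular $H_1^0=R_E^\pm$.

When $n=1$, the twist $\Hom(W,\gamma)$ is a sum of line bundles, which Lemma~\ref{lem:thom} removes one at a time.
One more application of the lemma compares $V\oplus\gamma$ with $V$, or $V=\gamma^\perp\oplus\gamma$ with $\gamma^\perp$.
These isomorphisms are compatible with enlarging $V$, and in the colimit they give the Thom isomorphism
\begin{equation}\label{eq:thom}
\Th^W\colon R_E\xrightarrow{\ \cong\ }H_1^W,\qquad \Th^W(\vartheta_\alpha)=u_\alpha^W.
\end{equation}
The formula for $\vartheta_\alpha$ is read off at level $V=\alpha$.
For $W=0$ we have $\Th^0=\Th^\pm$ and $u_\alpha^0=u_\alpha^\pm$.

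\begin{lemma}\label{lem:tower}
Let $W$ be a representation, $\alpha$ a character, and $n\ge1$.
\begin{enumerate}[label=(\roman*)]
\item There is a long exact sequence
\[
\cdots\to H_{n-1}^W\xrightarrow{\ u_\alpha^W\cdot\ }H_n^W\xrightarrow{\ z\ }H_n^{W\oplus\alpha}\to H_{n-1}^W\to\cdots.
\]
\item Every element of $H_n^W$ maps to zero in $H_n^{W\oplus V}$ for some $V$.
\item The map $z\colon H_1^W\to H_1^{W\oplus\alpha}$ is surjective.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) In $\Gr_n(\alpha\oplus V)$, the planes containing $\alpha$ form a closed submanifold $\Gr_1(\alpha)\times\Gr_{n-1}(V)$.
Any other plane $L$ meets $\alpha$ trivially.
It is therefore the graph of a linear map $f\colon L_0\to\alpha$, for a unique $L_0\in\Gr_n(V)$ and a unique $f$.
We record $f$ by its adjoint $f^*\in\Hom(\alpha,L_0)$.
Orthogonal projections give isomorphisms $L\cong L_0$ and $L^\perp\cong\alpha\oplus(V-L_0)$.
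So the total space of the bundle defining $T_n^W(\alpha\oplus V)$, restricted to the complement of the submanifold, is equivariantly homeomorphic to the total space of
\[
\alpha\oplus(V\pm\gamma)\oplus\Hom(W,\gamma)\oplus\Hom(\alpha,\gamma)
\]
over $\Gr_n(V)$.
Thom spaces over compact bases are one-point compactifications, so we get a cofiber sequence
\[
T_1^W(\alpha)\sm T_{n-1}^W(V)\xrightarrow{\ \mu\ }T_n^W(\alpha\oplus V)\xrightarrow{\ c\ }S^\alpha\sm T_n^{W\oplus\alpha}(V).
\]
It commutes with the structure maps that enlarge $V$.
Apply homology, remove the spheres $T_1^W(\alpha)$ and $S^\alpha$ using their fundamental classes, and pass to the colimit over $V$.
The first map becomes multiplication by $u_\alpha^W$.
The structure map $S^\alpha\sm T_n^W(V)\to T_n^W(\alpha\oplus V)$ is the inclusion of the locus $f=0$, so its composite with $c$ is the suspended zero section.
Hence $c$ induces $z$.

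(ii) The element comes from some level $T_n^W(V)$.
As $n\ge1$, the orthogonal projections $V\to L$ form a nowhere vanishing equivariant section of $\Hom(V,\gamma)$ over $\Gr_n(V)$.
Scaling this section from $0$ to $\infty$ is a nullhomotopy of $T_n^W(V)\to T_n^{W\oplus V}(V)$.

(iii) The map $E_*^A\to R_E$ with $1\mapsto\vartheta_\alpha$ is split by projecting $\CP(\cU)$ to a point.
By \eqref{eq:thom}, the map $u_\alpha^W\colon H_0^W\to H_1^W$ is therefore injective.
Now apply (i).
\end{proof}

\subsection{Polynomial Generators}
Return to the flag $\{V_k\}$ of the introduction, and abbreviate $H^{V_k}$ to $H^{(k)}$.
By Lemma~\ref{lem:tower}(iii), we can choose for each $k\ge0$ a class
\begin{equation}\label{eq:lift}
b_k\in H_1^{(0)}=R_E^\pm\qquad\text{whose image in $H^{(k)}$ is }u_{\alpha_{k+1}}^{V_k}.
\end{equation}
It has even degree $2k\pm2$, and $b_0=u^\pm_{\alpha_1}$.
By Lemma~\ref{lem:tower}(i), the image of $b_k$ in $H^{(k+1)}$ is zero.

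\begin{proposition}\label{prop:polynomial}
For every $k$, the $E_*^A$-algebra $H^{(k)}$ is polynomial on the images of $b_k,b_{k+1},\dots$.
In particular, $R_E^\pm$ is free on $b_0,b_1,\dots$, and the natural algebra maps
\[
\Sym(R_E^+)\to E_*^A(\MRep_A),\qquad \Sym(R_E^-)\to E_*^A(\MGr_A)
\]
are isomorphisms.
\end{proposition}
\begin{proof}
Let $P^{(k)}$ be the polynomial algebra over $E_*^A$ on symbols $b_k,b_{k+1},\dots$, and let $P_n^{(k)}$ be the span of the monomials with $n$ factors.
Evaluation $\varphi$ gives a commutative diagram with exact rows
\[
\begin{tikzcd}
0\rar & P^{(k)}_{n-1}\rar["b_k"]\dar["\varphi"] & P^{(k)}_n\rar\dar["\varphi"] & P^{(k+1)}_n\rar\dar["\varphi"] & 0\\
\cdots\rar & H^{(k)}_{n-1}\rar["b_k"] & H^{(k)}_n\rar["z"] & H^{(k+1)}_n\rar & \cdots.
\end{tikzcd}
\]
We show that $\varphi\colon P_n^{(k)}\to H_n^{(k)}$ is bijective for all $k$, by induction on $n$.
The case $n=0$ is clear, so let $n\ge1$ and assume that the left vertical map is bijective for all $k$.

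Let $x\in H_n^{(k)}$, and suppose that $z(x)$ is in the image of $\varphi$.
Then there is a $p\in P_n^{(k)}$ with $z(x-\varphi(p))=0$.
The difference $x-\varphi(p)$ lies in $b_kH_{n-1}^{(k)}$, so $x$ is in the image of $\varphi$ too.
By Lemma~\ref{lem:tower}(ii) and completeness of $\cU$, any $x$ maps to zero in $H_n^{(l)}$ for large $l$.
Descending from $l$ to $k$ shows that $\varphi$ is surjective.

It follows from the right square that $z$ is surjective, so $b_k$ is injective on $H_{n-1}^{(k)}$.
A nonzero element of $\ker\varphi\subseteq P_n^{(k)}$ therefore cannot be a multiple of $b_k$, and it maps to a nonzero element of $\ker\varphi\subseteq P_n^{(k+1)}$.
Repeating this, it stays nonzero after all of its finitely many variables are set to zero.
Since $n\ge1$, this is impossible, and $\varphi$ is injective.
\end{proof}

\begin{remark}
With the negative sign, $T_n^\eps(V)=S^V\sm\Gr_n(V)_+$.
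Taking $V_1=\eps$ and $k=1$, we obtain $E_*^A(\Gr(\cU)_+)\cong\Sym(R_E)$.
Thus the homological part of \cite[Thm.~2.2]{CGK02} is a by-product of the argument.
\end{remark}

\section{Theorems A and B}\label{sec:fractions}

It remains to pass from $\MRep_A$ and $\MGr_A$ to the periodic spectra.
We do this by rewriting \eqref{eq:colim} in terms of fractions.

\begin{construction}
Let
\[
G=\bigoplus_V G(V),\qquad G(V)=E_*^A(\Gr(V)^\gamma),
\]
with one summand for each isomorphism class of representations.
By Remark~\ref{rem:connected}, direct sum of planes makes $G$ a graded commutative $E_*^A$-algebra.
We say that $G(V)$ has \emph{weight} $V$.

The fibers of $\gamma$ over the planes $V$ and $0$ give maps from $S^V$ and $S^0$ to $\Gr(V)^\gamma$.
Let $\sigma_V,\tau_V\in G(V)$ be the images of $[V]$ and $1$.
They have even degree, and both are multiplicative in $V$.
Multiplication by $\sigma_Z$ is induced by $U\mapsto Z\oplus U$, and multiplication by $\tau_Z$ is induced by the inclusion $\Gr(V)\subseteq\Gr(Z\oplus V)$.
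For a set $S$ of such classes, $G[S^{-1}]_0$ denotes the weight zero part of the localization.
\end{construction}

\begin{proposition}\label{prop:fractions}
For each row of the table below, in which $\alpha$ ranges over $A^*$, there is an isomorphism of $E_*^A$-algebras $E_*^A(X)\cong G[S^{-1}]_0$.
The inclusions between the four spectra induce the localization maps.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{l|l|l|l}
X & X(V) & S & s_V\\ \hline
\MRep_A & S^V\sm\Gr(V)^\gamma & \{\tau_\alpha\} & \tau_V\\
\MGr_A & \Gr(V)^\gamma & \{\sigma_\alpha\} & \sigma_V\\
\mUP_A & \Gr(V\oplus V^A)^\gamma & \{\sigma_\alpha\}\cup\{\tau_\eps\} & \sigma_V\tau_{V^A}\\
\MUP_A & \Gr(V\oplus V)^\gamma & \{\sigma_\alpha\}\cup\{\tau_\alpha\} & \sigma_V\tau_V
\end{array}
\]
\end{proposition}
\begin{proof}
In each row, $E_*^A(X(V))$ is the summand of $G$ with the same weight as $s_V$.
In the first row, this means that we identify $[V]\times x$ with $x$.
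By Definition~\ref{def:spectra}, the transition map of \eqref{eq:colim} from $V$ to $Z\oplus V$ is multiplication by $s_Z$, and the product is that of $G$.
The $s_V$ are monomials in $S$, and every monomial in $S$ divides one of them.
Hence $x\mapsto x/s_V$ identifies the colimit with $G[S^{-1}]_0$.

At level $V$, the inclusions $\MRep_A\subseteq\MUP_A$, $\MGr_A\subseteq\mUP_A$, and $\mUP_A\subseteq\MUP_A$ multiply $x$ by $\sigma_V$, $\tau_{V^A}$, and $\tau_{V-V^A}$, respectively.
In each case the denominator $s_V$ changes by the same factor, so the fraction is preserved.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:A} and~\ref{thm:B}]
At level $\alpha$, the class $u_\alpha^+$ is represented by $[\alpha]\times\sigma_\alpha$.
The class $u_\alpha^-$ is represented by $\tau_\alpha$, since the line $L=\alpha$ corresponds to the plane $U=L^\perp=0$.
Under Proposition~\ref{prop:fractions} we thus have
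\[
u_\alpha^+=\sigma_\alpha/\tau_\alpha,\qquad u_\alpha^-=\tau_\alpha/\sigma_\alpha.
\]
Inverting elements of weight zero commutes with taking the weight zero part, and inverting a fraction amounts to inverting its numerator.
Reading off the table, we find
\begin{align*}
E_*^A(\MRep_A)[(u_\alpha^+)^{-1}\mid\alpha\in A^*]&\cong E_*^A(\MUP_A),\\
E_*^A(\MGr_A)[(u_\eps^-)^{-1}]&\cong E_*^A(\mUP_A),\\
E_*^A(\MGr_A)[(u_\alpha^-)^{-1}\mid\alpha\in A^*]&\cong E_*^A(\MUP_A),
\end{align*}
all induced by the inclusions.
Proposition~\ref{prop:polynomial} identifies the rings being localized with $\Sym(R_E^\pm)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:coordinates}]
We first match the classes \eqref{eq:lift} with Cole's basis.
Under \eqref{eq:thom}, the zero section map $H_1^{(0)}\to H_1^{(j)}$ is the cap product with $y(V_j)$.
Writing $b_k=\Th^\pm(\beta_k)$, we get $y(V_k)\cap\beta_k=\vartheta_{\alpha_{k+1}}$ and $y(V_j)\cap\beta_k=0$ for $j>k$.
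So the Kronecker pairing $\langle y(V_j),\beta_k\rangle$ is $1$ for $j=k$ and $0$ for $j>k$.
Adding a linear combination of $b_0,\dots,b_{k-1}$ to $b_k$ preserves \eqref{eq:lift}, and by doing so we can make the pairing vanish for $j<k$ as well.
The $\beta_k$ are then a basis dual to the $y(V_k)$, and $b_k=b_k^\pm$.

Since $b_0=u^\pm_{\alpha_1}$ is among the inverted classes, the theorems give
\[
E_*^A(\MUP_A)\cong Q[b_0,b_0^{-1}],\qquad Q=E_*^A[\,b_k/b_0\mid k\ge1\,]\,[\,(u_\alpha^\pm/b_0)^{-1}\mid\alpha\in A^*\,].
\]
Here $Q$ lies in rank $0$ and $b_0$ has rank $\pm1$.
The rank $0$ summand $E_*^A(\MU_A)$ is therefore $Q$.
If $V_1=\eps$ and the sign is negative, then $b_0=u_\eps^-$ is the only class inverted in $E_*^A(\mUP_A)$, and the same argument gives $E_*^A(\mU_A)$.
\end{proof}

\begin{thebibliography}{GMTW09}

\bibitem[C96]{C96}
M.~Cole, \emph{Complex oriented $RO(G)$-graded equivariant cohomology theories and their formal group laws}, Ph.D. thesis, University of Chicago, 1996.

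\bibitem[CGK02]{CGK02}
M.~Cole, J.~P.~C. Greenlees, and I.~Kriz, \emph{The universality of equivariant complex bordism}, Math. Z. \textbf{239} (2002), 455--475.

\bibitem[D70]{D70}
T.~tom Dieck, \emph{Bordism of $G$-manifolds and integrality theorems}, Topology \textbf{9} (1970), 345--358.

\bibitem[GMTW09]{GMTW09}
S.~Galatius, I.~Madsen, U.~Tillmann, and M.~Weiss, \emph{The homotopy type of the cobordism category}, Acta Math. \textbf{202} (2009), 195--239.

\bibitem[G26]{G26}
J.~Groenjes, \emph{The homology of complex equivariant bordism}, arXiv:2601.22303 (2026).

\bibitem[H22]{H22}
M.~Hausmann, \emph{Global group laws and equivariant bordism rings}, Ann. of Math. (2) \textbf{195} (2022), 841--910.

\bibitem[I83]{I83}
S.~Illman, \emph{The equivariant triangulation theorem for actions of compact Lie groups}, Math. Ann. \textbf{262} (1983), 487--501.

\bibitem[LMS86]{LMS86}
L.~G. Lewis, Jr., J.~P. May, and M.~Steinberger, \emph{Equivariant stable homotopy theory}, Lecture Notes in Math., vol. 1213, Springer, 1986.

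\bibitem[MS74]{MS74}
J.~W. Milnor and J.~D. Stasheff, \emph{Characteristic classes}, Ann. of Math. Studies, vol. 76, Princeton University Press, 1974.

\bibitem[S18]{S18}
S.~Schwede, \emph{Global homotopy theory}, New Math. Monographs, vol. 34, Cambridge University Press, 2018.

\bibitem[S24]{S24}
S.~Schwede, \emph{Chern classes in equivariant bordism}, Forum Math. Sigma \textbf{12} (2024), e7.

\bibitem[S11]{S11}
N.~P. Strickland, \emph{Multicurves and equivariant cohomology}, Mem. Amer. Math. Soc. \textbf{213} (2011), no. 1001.

\end{thebibliography}

\end{document}
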